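\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\bu}{\bullet}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\hfib}{hfib}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Sing}{Sing}

\title{Homotopy Normal Maps and the Fiber of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prezma proved that a loop map is homotopy normal exactly when its bar
construction is equivariantly equivalent to a simplicial loop space. We give a
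short proof, in which the two actions are compared through their homotopy orbit
spaces. There the comparison is one explicit map, which regards a tuple of paths
in the fiber of a fibration as a tuple of paths in the total space. Beyond
elementary homotopy theory, the proof needs only the diagonal lemma for
bisimplicial sets and Kan's loop group. We also prove directly, with no use of
actions, that homotopy monoidal functors preserve normality.
\end{abstract}

\section{Introduction}

Normal subgroups are kernels. On classifying spaces a kernel becomes a homotopy
fiber, which suggests the following notion, due to Farjoun and Segev \cite{FS}
and studied for loop spaces by Prezma \cite{Pre}.

\begin{defn}\label{normal}
A map $f:X\to Y$ is \emph{principal} if it extends to a homotopy fibration
sequence $X\to Y\to W$ with $W$ connected. That is, there are a pointed connected
space $W$, a map $\pi:Y\to W$, and a homotopy equivalence $X\to\hfib(\pi)$ over
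$Y$. For a pointed map $f$ of connected spaces, the loop map
$\Om f:\Om X\to\Om Y$ is \emph{homotopy normal} if $f$ is principal.
\end{defn}

Our argument is modelled on a calculation with groups.

\begin{example}\label{discrete}
Let $N$ be a normal subgroup of $G$. The tuples $(g_0,\dots,g_n)$ whose entries
agree in $G/N$ form a simplicial group $\Gamma_\bu$, on which $G=\Gamma_0$ acts by
left translation. The inclusion $N^{n+1}\subseteq\Gamma_n$ induces a bijection of
orbit sets
\[
N\backslash N^{n+1}\longrightarrow G\backslash\Gamma_n .
\]
As $n$ varies, the left side is the nerve of $N$. This nerve is also the quotient
of the bar construction $\BAR_\bu(G,N)=G\times N^\bu$ by $G$.
\end{example}

\subsection*{Main results}

Farjoun and Segev characterized the homotopy normal maps $N\to G$ of discrete
groups by the existence of a simplicial group structure on $\BAR_\bu(G,N)$
compatible with the action of $G$. Our purpose is to reprove the main theorem of
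\cite{Pre}, which extends this to loop spaces. Its terms are recalled in
\S\ref{actions}.

\begin{thma}[Prezma]
For a pointed map $f:X\to Y$ of connected spaces, the following are equivalent.
\begin{enumerate}
\item[\upshape(i)] $\Om f$ is homotopy normal.
\item[\upshape(ii)] There are a simplicial loop space $\Gamma_\bu$ and an
equivalence of loop spaces $\Gamma_0\simeq\Om Y$ for which the canonical homotopy
action of $\Om Y$ on $\Gamma_\bu$ is weakly equivalent to its canonical homotopy
action on $\BAR_\bu(\Om Y,\Om X)$.
\end{enumerate}
\end{thma}

We keep Prezma's choice of $\Gamma_\bu$ in one direction and of $W$ in the other.
What changes is the proof that they work.

For (i)$\Rightarrow$(ii), the proof in \cite{Pre} first obtains a non-equivariant
equivalence $\Gamma_\bu\simeq\BAR_\bu(\Om Y,\Om X)$ from the Puppe--Nomura sequence
\cite[4.4, 4.5]{Pre}. It then makes this equivariant one degree at a time, by
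showing that an induced map to $\Om^2X$ is a loop map \cite[6.1]{Pre}. The
resulting maps of quotients must finally be assembled into a simplicial map. We
replace all three steps by Proposition~\ref{diagonal}, the topological form of
Example~\ref{discrete}. Its map is given by a formula which is visibly simplicial
and visibly lies over the base, so there is no equivariance or coherence left to
prove.

For (ii)$\Rightarrow$(i), the proof in \cite{Pre} realizes a zig-zag of principal
fibrations, commutes loops with realization, and deloops. We realize only the
orbit spaces and apply Lemma~\ref{realization}, whose short proof is included.
Neither direction uses Segal's delooping theorem, Puppe's theorem, or the
rigidification of homotopy actions.

An endofunctor $L$ of spaces is \emph{homotopy monoidal} (HM) if it preserves
homotopy equivalences, $L(*)$ is contractible, and each map
$L(A\times B)\to LA\times LB$ is a homotopy equivalence. In \cite{Pre}, the next
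two results are applications of Theorem~A. We obtain both directly from
Lemma~\ref{realization}.

\begin{thmb}[Prezma]
If $\Om f$ is homotopy normal and $L$ is HM, then $L(\Om f)$ is homotopy normal.
\end{thmb}

\begin{thmc}[Dwyer--Farjoun \cite{DF}]
For any map $g$ of pointed connected spaces, the localization $L_{\Sigma g}$ takes
principal maps between connected spaces to principal maps.
\end{thmc}

The closest earlier work is \cite{Pre}, which contains the only previous proof of
Theorem~A known to us. Homotopy actions were later given a model structure in
\cite{Pra}. Farjoun and Hess \cite{FH} treat normality in monoidal categories; a
comparison of orbit objects over the classifying object occurs there as a
hypothesis in a sufficient condition for normality. Beardsley and Fox \cite{BeF}
extend Theorem~B to $\infty$-topoi, building on Lurie's theory of group objects.

\section{Preliminaries}

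Spaces have the homotopy type of CW complexes. This is inherited by path spaces
and pullbacks of fibrations \cite{Mil}. Fibrations of spaces are Hurewicz
fibrations. An \emph{equivalence} is a weak homotopy equivalence, taken levelwise
for simplicial and bisimplicial spaces. Two maps are \emph{weakly equivalent} if
they are joined by a zig-zag of commutative squares which are equivalences on
sources and on targets. A space also denotes the constant simplicial space with
that value.

For a pointed space $Z$, let $PZ$ be the space of paths starting at the base
point, mapping to $Z$ by the end point. For $u:A\to Z$ put
$\hfib(u)=A\times_ZPZ$ and
\begin{equation}\label{factor}
\begin{gathered}
M(u)=\{(a,\omega)\in A\times Z^I:\omega(1)=u(a)\},\\
r(a,\omega)=a,\qquad p(a,\omega)=\omega(0).
\end{gathered}
\end{equation}
Then $r:M(u)\to A$ is an equivalence, and $p:M(u)\to Z$ is a fibration with
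$p^{-1}(*)=\hfib(u)$.

Since $\hfib(\pi)\to Y$ is a fibration, it suffices in Definition~\ref{normal} that
the equivalence lie over $Y$ up to homotopy. Hence a map weakly equivalent to a
principal map is principal.

We write $d$ for the diagonal of a bisimplicial set. The \emph{realization}
$|A_\bu|$ of a simplicial space means the geometric realization of
$d(\Sing A_\bu)$, a standard model for the homotopy colimit. For a constant
simplicial space there is a natural equivalence $|A|\to A$. We use two textbook
facts.

\begin{enumerate}
\item[(D)] A map of bisimplicial sets which is an equivalence in every row, or in
every column, induces an equivalence of diagonals \cite[Theorem B.2]{BF}.
\item[(K)] To a simplicial set $S$ with one vertex one can assign functorially a
simplicial group $GS$ and a contractible pointed simplicial set $TS$, on which
$GS$ acts freely with quotient $S$ \cite{Kan}, \cite[\S26]{May}. The quotient map
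of any free action of a simplicial group is a Kan fibration \cite[\S18]{May}.
\end{enumerate}

The following lemma is Waldhausen's \cite[Lemma 5.2]{Wal}; see also
\cite[Theorem B.4]{BF}. As far as we recall, the argument by loop groups is his as
well.

\begin{lem}\label{realization}
Let $F_\bu\xrightarrow{i}A_\bu\xrightarrow{u}Z_\bu$ be maps of simplicial spaces,
where $Z_\bu$ is pointed and levelwise connected and $ui$ is constant at the base
point. If each $F_n\to\hfib(u_n)$ is an equivalence, then $|F_\bu|\to|A_\bu|$ is
principal.
\end{lem}

\begin{proof}
Let $Z'_n\subseteq\Sing Z_n$ consist of the simplices with all vertices at the base
point. Let $A'_n\subseteq\Sing A_n$ be its preimage, and put $F'_n=\Sing F_n$. Both
inclusions are equivalences: a Kan complex is equivalent to the subcomplex spanned
by any set of vertices meeting all components, and $\pi_0F_n\to\pi_0A_n$ is onto.

Put $G_n=GZ'_n$ and $T_n=TZ'_n$. Any fibration with contractible total space
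computes homotopy fibers, so the hypothesis says that
$(i,*):F'_n\to A'_n\times_{Z'_n}T_n$ is an equivalence. By (D), the map
\[
dF'\longrightarrow dA'\times_{dZ'}dT
\]
is an equivalence and $dT$ is contractible. The simplicial group $dG$ acts freely
on $dT$ with quotient $dZ'$, as this is a degreewise condition. So $dT\to dZ'$ is a
surjective Kan fibration. Therefore $dZ'$ is connected and $dF'\to dA'\to dZ'$ is a
homotopy fibration sequence.
\end{proof}

\section{The power of a fibration}

The \emph{power}, or \v Cech nerve, of a fibration $p:E\to W$ is the simplicial
space
\[
\Pow_n(p)=E\times_W\dots\times_WE\qquad(n+1\text{ factors}),
\]
whose operators omit and repeat coordinates. It is augmented over $W$. The fiber
products are homotopy pullbacks, so a map of fibrations which is an equivalence on
total spaces and on bases induces an equivalence of powers. The next fact is
classical (cf.\ \cite{Lod}).

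\begin{lem}\label{cech}
If the fibration $p:E\to W$ is onto, then $|\Pow_\bu(p)|\to W$ is an equivalence.
\end{lem}

\begin{proof}
Each $w\in\Sing_kW$ has a nonempty set $S_w$ of lifts to $E$. For fixed $k$, the
simplicial set $\Sing_k\Pow_\bu(p)$ is the disjoint union over $w$ of the
simplicial sets $[n]\mapsto S_w^{n+1}$. These are nerves of categories with a
terminal object, hence contractible. Apply (D).
\end{proof}

For a pointed connected space $X$, put
\[
B_\bu X=\Pow_\bu(PX\to X).
\]
A point of $B_nX$ is a tuple of $n+1$ paths from the base point to a common end
point. For a pointed simplicial space $Z_\bu$, put
\[
H_nZ=\hfib(Z_0\to Z_n),
\]
using the iterated degeneracy. Then $H_\bu Z$ is a simplicial space over $Z_0$.
When $Z_\bu$ is a power, the degeneracy is the diagonal, and its homotopy fiber can
be read off.

\begin{prop}\label{diagonal}
Let $p:E\to W$ be a fibration preserving base points, let $j:X\to p^{-1}(*)$ be a
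pointed equivalence with $X$ connected, and let $Z_\bu=\Pow_\bu(p)$. Then
\[
B_\bu X\longrightarrow H_\bu Z,\qquad
(\gamma_0,\dots,\gamma_n)\longmapsto(j\gamma_0,\dots,j\gamma_n)
\]
is an equivalence of simplicial spaces over $E$.
\end{prop}

\begin{proof}
A point of $H_nZ$ is a path in $E\times_W\dots\times_WE$ from the base point to the
diagonal. This is a tuple of $n+1$ elements of $PE$ with the same end point and
the same projection to $PW$. In other words
\[
H_\bu Z=\Pow_\bu(t),\qquad t:PE\to E\times_WPW,\quad t(\gamma)=(\gamma(1),p\gamma).
\]
The map $t$ is a fibration. Indeed, lifting a homotopy through $t$ means lifting a
family of squares through $p$ with the lift prescribed on three sides, and a square
relative to three sides is homeomorphic to a square relative to one. The map in
the statement is the map of powers induced by
\[
\begin{CD}
PX @>{Pj}>> PE\\
@VVV @VV{t}V\\
X @>{(j,\,\mathrm{const})}>> E\times_WPW .
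\end{CD}
\]
The upper spaces are contractible. The lower map is $j$ followed by the inclusion
of the fiber of $p$ in its homotopy fiber. So both horizontal maps are
equivalences.
\end{proof}

\section{Homotopy actions and the bar construction}\label{actions}

This section spells out the terms of Theorem~A, following
\cite[\S\S2, 4--6]{Pre}.

\subsection{Definition and basic properties}

A simplicial space $B_\bu$ is a \emph{reduced Segal space} if $B_0$ is
contractible, the Segal maps $B_m\to B_1^m$ are equivalences, and the monoid
$\pi_0B_1$ is a group.

\begin{defn}
A \emph{homotopy action} of $\Om Y$ consists of a reduced Segal space $B_\bu$, an
equivalence $|B_\bu|\to Y$ (the \emph{marking}), and a map $A_\bu\to B_\bu$ for
which the two maps $A_m\to A_0\times B_m$ given by the first and the last vertex
are equivalences. The space acted on is $A_0$, up to equivalence.

A homotopy action on a simplicial space is a simplicial object of such actions.
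Thus it is a bisimplicial map $A_{\bu\bu}\to B_{\bu\bu}$ in which each
$A_{\bu n}\to B_{\bu n}$ is a homotopy action, and the operators in $n$ induce
equivalences between the $B_{\bu n}$ respecting the markings. Two actions are
\emph{weakly equivalent} if they are joined by a zig-zag of maps of actions which
are levelwise equivalences and respect the markings.
\end{defn}

Let $Y$ be pointed and connected. A map $u:A\to Y$ gives an action of $\Om Y$ on
$\hfib(u)$, namely the map from the power of $\hfib(u)\to A$ to the power of
$PY\to Y$. Explicitly, it is the projection
\[
\cP(u):\quad A\times_YB_\bu Y\longrightarrow B_\bu Y .
\]
To check the axioms, note that the vertex maps $B_mY\to B_0Y=PY$ are fibrations
over a contractible space, so fiber products along them are equivalent to products.
This gives the Segal condition and the condition on $A\times_YB_mY$. Also
$B_1Y\cong\Om Y$, and the monoid $\pi_0B_1Y$ is $\pi_1Y$. By Lemma~\ref{cech}, the
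augmentations form a square
\begin{equation}\label{orbits}
\begin{CD}
|A\times_YB_\bu Y| @>{\simeq}>> A\\
@V{|\cP(u)|}VV @VV{u}V\\
|B_\bu Y| @>{\simeq}>> Y,
\end{CD}
\end{equation}
natural in $u$, whose lower map is the marking. Thus $A$ is the homotopy orbit
space of the action.

The construction $\cP$ is functorial for commutative squares that are pointed on
$Y$. It preserves equivalences, being built from pullbacks of fibrations. Applied
in each degree to a simplicial space over $Y$, it gives a homotopy action on the
levelwise homotopy fiber.

\subsection{The two canonical actions}

A \emph{simplicial loop space} is $\Gamma_\bu=\Om Z_\bu$, where $Z_\bu$ is a
simplicial object in pointed connected spaces. The degeneracy
$\Gamma_0\to\Gamma_n$ is a loop map. By definition, the action it induces is that
of the homotopy fibration sequence $\Om Z_n\to H_nZ\to Z_0$. So the
\emph{canonical action on $\Gamma_\bu$} is
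\begin{equation}\label{actG}
\cP(H_\bu Z\to Z_0).
\end{equation}
An equivalence $Z_0\simeq Y$ turns this into an action of $\Om Y$, by composition
with the marking.

For a pointed map $f:X\to Y$ of connected spaces, the \emph{homotopy bar
construction} is the power of a fibration replacing $\Om Y\to\hfib(f)$. Taking the
fibration $PX\times_YPY\to X\times_YPY$ gives
\[
\BAR_\bu(\Om Y,\Om X)=B_\bu X\times_YPY,\qquad \BAR_\bu(*,\Om X)=B_\bu X .
\]
The \emph{canonical action on the bar construction} is that of the homotopy
fibration sequence $\BAR_\bu(\Om Y,\Om X)\to\BAR_\bu(*,\Om X)\to Y$, namely
\begin{equation}\label{actB}
\cP(B_\bu X\to Y),
\end{equation}
where $B_\bu X\to Y$ is the augmentation followed by $f$.

\begin{rem}
In \cite[\S6]{Pre} this action is described in degree $n$ as translation through
the degeneracy $\Om Y\to\Om Y\times(\Om X)^n$, with quotient map
$\BAR_\bu(\Om Y,\Om X)\to\BAR_\bu(*,\Om X)$. Formula \eqref{actB} has this form in
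each degree because $B_nX\to Y$ factors through the contractible space $B_0X$.

One can also see the agreement in all degrees at once. Let $f=B\varphi$ for a group
map $\varphi:N\to G$, and use universal bundles in place of path fibrations. A
point $(e_0,\dots,e_n;e)$ of $\Pow_n(EN\to BN)\times_{BG}EG$ determines
$(g,h_1,\dots,h_n)\in G\times N^n$ by $\varphi_*e_0=eg$ and $e_i=e_{i-1}h_i$. This
is a simplicial map to the usual $\BAR_\bu(G,N)$, and in each degree it is a
projection with fiber $EN$. It carries the action $e\mapsto ea^{-1}$ of $a\in G$ to
left translation $g\mapsto ag$.
\end{rem}

\section{The characterization of normality}

\begin{proof}[Proof of Theorem A]
(i)$\Rightarrow$(ii). Choose $\pi:Y\to W$ and an equivalence $j:X\to\hfib(\pi)$
over $Y$. Put $E=M(\pi)$, with base point $j(*)$. By \eqref{factor} we have pointed
maps
\begin{equation}\label{model}
p:E\to W,\qquad j:X\xrightarrow{\simeq}p^{-1}(*),\qquad
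r:E\xrightarrow{\simeq}Y,\qquad rj=f,
\end{equation}
with $p$ a fibration. Let $Z_\bu=\Pow_\bu(p)$. Each $Z_n$ is connected, since it
fibers over $E\simeq Y$ with fiber equivalent to $X^n$. So $\Gamma_\bu=\Om Z_\bu$ is
a simplicial loop space, and $\Om r:\Gamma_0\to\Om Y$ is an equivalence of loop
spaces. The map $r$ and Proposition~\ref{diagonal} give equivalences of actions
\[
\cP(B_\bu X\to Y)\xleftarrow{\ \simeq\ }\cP(B_\bu X\to E)
\xrightarrow{\ \simeq\ }\cP(H_\bu Z\to E).
\]
On the reduced Segal spaces these are $B_\bu r$ and the identity, so they respect
the markings. The two ends are the canonical actions \eqref{actB} and \eqref{actG}.

(ii)$\Rightarrow$(i). Write $\Gamma_\bu=\Om Z_\bu$, and take a zig-zag of
equivalences between \eqref{actB} and \eqref{actG}. Realize it in the first
simplicial variable. By (D) and \eqref{orbits}, the simplicial maps $B_\bu X\to Y$
and $H_\bu Z\to Z_0$ are weakly equivalent. Now realize in the remaining variable.
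Since $|B_\bu X|\to X$ is an equivalence by Lemma~\ref{cech}, $f$ is weakly
equivalent to $|H_\bu Z|\to|Z_0|$.

Put $M_n=M(Z_0\to Z_n)$. As $r:M_\bu\to Z_0$ is an equivalence, $f$ is also weakly
equivalent to $|H_\bu Z|\to|M_\bu|$. This map is principal by
Lemma~\ref{realization}, applied to the fibration sequences $H_nZ\to M_n\to Z_n$.
\end{proof}

\begin{rem}
The second half never uses the markings. Thus $\Om f$ is homotopy normal as soon
as \eqref{actB} and \eqref{actG} are weakly equivalent as bisimplicial maps, for
some simplicial loop space.
\end{rem}

\section{Invariance of normality}

Let $L$ be an HM functor. A choice of point in $L(*)$ makes $L$ a functor on
pointed spaces. The functors $\pi_kL$, $k\ge0$, with values in pointed sets, invert
equivalences and preserve finite products. They also identify maps that are
pointed homotopic, because both evaluations $A^I\to A$ are left inverse to the
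equivalence $A\to A^I$.

Theorems B and C are cases of one statement. Its proof resolves a principal map by
split fibrations. We recall this idea from the work of Dwyer and Farjoun
\cite{DF}, and do not claim it as new.

\begin{prop}\label{invariance}
Let $\Phi$ be an endofunctor of pointed connected spaces with natural pointed
bijections $\pi_{k+1}\Phi A\cong\pi_kL\Om A$ for $k\geq0$. If a pointed map $f$ of
connected spaces is principal, so is $\Phi f$.
\end{prop}

\begin{proof}
The hypothesis implies that $\Phi$ preserves equivalences and that $\Phi(*)$ is
contractible. Replacing $\Phi A$ by the geometric realization of
$\Sing\Phi A/\Sing\Phi(*)$, we may assume $\Phi(*)=*$. Take $p:E\to W$ as in
\eqref{model} and put $F=p^{-1}(*)$. It suffices to show that $\Phi F\to\Phi E$ is
principal.

Let $Z_\bu=\Pow_\bu(p)$ and $D_\bu=E\times_WZ_\bu$. We have a levelwise fibration
sequence of pointed connected spaces
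\[
F\xrightarrow{\ i\ }D_\bu\xrightarrow{\ q\ }Z_\bu,\qquad i(x)=(x;*,\dots,*).
\]
Each $q_n$ has the pointed section $s(e_0,\dots,e_n)=(e_0;e_0,\dots,e_n)$. Hence
$(a,b)\mapsto ia\cdot sb$ is an equivalence $\Om F\times\Om Z_n\to\Om D_n$. Up to
pointed homotopy it identifies $\Om i$ with the inclusion of the first factor and
$\Om q$ with the second projection. Applying $\pi_kL$, we find that
\[
1\to\pi_{k+1}\Phi F\to\pi_{k+1}\Phi D_n\to\pi_{k+1}\Phi Z_n\to1
\]
is exact for all $k\ge0$. So $\Phi F\to\hfib(\Phi q_n)$ is an equivalence, and
$|\Phi F|\to|\Phi D_\bu|$ is principal by Lemma~\ref{realization}.

The projection $\varepsilon:D_\bu\to E$ has the section
$\sigma(e)=(e;e,\dots,e)$. For an order-preserving map $\alpha:[n]\to[1]$, let
$h_\alpha:D_n\to D_n$ replace the coordinate $e_l$ of $(e;e_0,\dots,e_n)$ by $e$
whenever $\alpha(l)=0$. These pointed maps satisfy
$\theta^*h_\alpha=h_{\alpha\theta}\theta^*$ for every $\theta:[m]\to[n]$, and so
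form a simplicial homotopy from $\sigma\varepsilon$ to the identity. Any functor
preserves these identities. Hence $|\Phi\varepsilon|:|\Phi D_\bu|\to|\Phi E|$ is an
equivalence. Since $\varepsilon i$ is the inclusion $F\to E$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
We first recall how $L(\Om f)$ is regarded as a loop map. For pointed connected
$A$, the simplicial space $LB_\bu A$ is a reduced Segal space. The first two
conditions hold because $L$ is HM. The third holds because $\pi_0L$ takes the
group object $\Om A$ of the pointed homotopy category to a group. Segal's theorem
\cite[Proposition 1.5]{Seg} gives, for every pointed reduced Segal space $B_\bu$, a
natural chain of equivalences $B_1\simeq\Om|B_\bu|$. Thus the connected space
$\Phi A=|LB_\bu A|$ satisfies $L\Om A\simeq\Om\Phi A$ naturally, and $L(\Om f)$ is
identified with the loop map $\Om\Phi f$. Proposition~\ref{invariance} shows that
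$\Phi f$ is principal.
\end{proof}

\begin{proof}[Proof of Theorem C]
The functor $L_g$ is HM, the functor $L_{\Sigma g}$ preserves connectedness, and
there is an equivalence $L_g\Om A\simeq\Om L_{\Sigma g}A$, natural up to homotopy
\cite[1.A and 3.A]{Far}. Choose compatible base points and apply
Proposition~\ref{invariance} with $L=L_g$ and $\Phi=L_{\Sigma g}$.
\end{proof}

\end{document}
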